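\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\SSS{\mathcal{E}}
\def\UU{\mathcal{U}}
\def\Sh{\mathrm{Sh}}

\title{Perfect codes in Doob graphs:\\ embedding and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doob graph $D(m,n)$ of diameter $N=2m+n$ is known to contain a $1$-perfect code
if and only if $3N+1$ is a power of $4$. We strengthen this in two ways.
First, we prove that every $1$-error-correcting code in a Doob graph of diameter $s$
is the restriction of a $1$-perfect code in a Doob graph of diameter $O(s^4)$,
or $O(s^2)$ if the original graph is a quaternary Hamming graph.
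Any $k$ disjoint codes extend simultaneously to a partition into $1$-perfect codes
with diameter $O(k+s^4)$, which has the best possible order for $k\ge s^4$.
Second, for all admissible $m$ and $n$, we show that the number of $1$-perfect codes in $D(m,n)$
lies between $2^{2^{3N/4-O(\log N)}}$ and $2^{2^{N+O(\log N)}}$.
\end{abstract}

\section{Introduction}\label{s:intro}

A set of vertices of a graph is called a \emph{$1$-code} if every ball of radius $1$
contains at most one of its elements, and a \emph{$1$-perfect code} if every such ball
contains exactly one. Once it is known which graphs of a family have $1$-perfect codes,
two finer questions arise. Which $1$-codes can occur as parts of $1$-perfect codes?
How many $1$-perfect codes are there?

Both questions have been studied for the Hamming graphs $H(n,q)$.
Avgustinovich and Krotov \cite{AK} embedded an arbitrary binary $1$-code of length $s$
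in a $1$-perfect code of length $2^s-1$ and asked for the least possible length.
Romanov \cite{Rom} treated ternary $1$-codes and $q$-ary codes with distance $5$.
Krotov and Sotnikova \cite{KS} covered all $1$-codes, and all partitions into $1$-codes,
for every prime power $q$, with length $(q^{s+1}-1)/(q-1)$. All these lengths are exponential in $s$.
As for the second question, $H(N,4)$ has at least $2^{2^{3N/4-O(\log N)}}$
different $1$-perfect codes if it has any, see \cite{HK}.

The Doob graph $D(m,n)$ is distance regular with the parameters of $H(N,4)$, $N=2m+n$.
It can contain a nontrivial perfect code only if $3N+1$ is a power of $4$,
and the first such codes were found for $N=5$ \cite{KM}.
Krotov \cite{K16} determined the parameters of linear $1$-perfect codes,
gave necessary conditions for additive ones,
and constructed unrestricted codes for about two thirds of the possible pairs $(m,n)$.
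The existence problem was then closed for additive codes in \cite{SHK}
and for unrestricted codes in \cite{K20}; quasi-cyclic codes were constructed in \cite{SLKO}.
We know of no published embedding theorem for Doob graphs with $m>0$,
and of no doubly exponential lower bound on the number of their perfect codes.

Here we show that a $1$-perfect code can be prescribed arbitrarily on a Doob subgraph
of diameter $s$, provided that $N$ is at least a constant multiple of $s^4$
and there are enough factors of each type (Theorem~\ref{th:embed}).
If the subgraph is $H(s,4)$, a multiple of $s^2$ is enough;
this replaces the exponential length in \cite{KS}, for $q=4$, by a quadratic one.
We also show that the logarithm of the number of $1$-perfect codes lies between
$2^{3N/4}$ and $2^N$, up to factors polynomial in $N$ (Theorem~\ref{th:count}).
The trivial upper bound on this logarithm is $4^N$, again up to such a factor.
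Neither result is final: we do not obtain an embedding of linear size,
and we do not find the exact exponent in the number of codes.

In Section~\ref{s:repr}, we fix the notation.
Section~\ref{s:label} describes partitions into perfect codes and their switching;
the building blocks there come from \cite{K20}, and simultaneous switching goes back to \cite{EV}.
In Section~\ref{s:twist}, we construct a special partition,
which is used in Section~\ref{s:embed} to prove the embedding theorem.
The plan of that proof, with one switched component for each codeword
and partial syndromes to separate the components, is that of \cite{AK,KS}.
The additional ingredients are check vectors taken from a code with distance $5$
and a conjugate-linear twist of the Shrikhande coordinates.
Section~\ref{s:count} contains the bounds on the number of codes.
Open problems are collected in Section~\ref{s:open}.

\section{Representation of the Doob graphs}\label{s:repr}

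We follow \cite{K16}. Let $\omega=e^{2\pi i/3}$, $\EE=\ZZ[\omega]$, and $\EE_p=\EE/p\EE$.
Then $\EE_2=\mathrm{GF}(4)$, and $\EE_4$ is a ring whose only ideals are $\{0\}$, $2\EE_4$, $\EE_4$.
Put $\SSS=\{\pm1,\pm\omega,\pm\omega^2\}$ and $\psi=1+2\omega$.
The nonzero elements of $\EE_4$ split into the sets $\SSS$, $\psi\SSS$, $2\SSS$,
and $\UU=\SSS\cup\psi\SSS$ is the group of invertible elements.
Complex conjugation $x\mapsto\overline x$ acts on $\EE_4$, and $\overline\psi=-\psi$.
So $\overline x/x\in\{-1,-\omega,-\omega^2\}$ for $x\in\psi\SSS$, and hence
\begin{equation}\label{eq:conj}
\overline x\ne\omega^t x\qquad\mbox{for all $x\in\psi\SSS$ and $t=0,1,2$.}
\end{equation}

The \emph{Shrikhande graph} $\Sh$ is the Cayley graph of $\EE_4$ with the generating set $\SSS$;
it has diameter $2$. By $K$ we denote the complete graph on $\EE_2$.
The graph $D(m,n)$ is the Cartesian product $\Sh^m\times K^n$, with the vertex set $\EE_4^m\times\EE_2^n$;
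we allow $m=0$. The \emph{weight} of a vertex is its distance from zero.
With $N=2m+n$, the graph has $4^N$ vertices and degree $3N$,
and any two vertices at distance $1$ or $2$ have exactly two common neighbors.
We call $(m,n)$ \emph{admissible} if $3N+1=4^\mu$ for an integer $\mu\ge2$.
In this case, $N\equiv1\pmod 4$ and $n$ is odd.

If $m_0\le m$ and $n_0\le n$, we identify $D(m_0,n_0)$ with the subgraph of $D(m,n)$
in which all the other coordinates are zero.

\section{Labelings and switching}\label{s:label}

Let $G$ be a finite abelian group and $S\subseteq G\setminus\{0\}$.
A map $\varphi$ from the vertices of a graph to $G$ is an \emph{$S$-labeling} if,
for every vertex $x$, the map $x'\mapsto\varphi(x')-\varphi(x)$ is a bijection
from the neighbors of $x$ onto $S$. This difference is the \emph{label} of the step from $x$ to $x'$.

Suppose that $D(m,n)$ is written as a product of graphs, called \emph{blocks},
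that each block $b$ has an $S_b$-labeling $\varphi_b$ with $\varphi_b(0)=0$,
and that the sets $S_b$ partition $G\setminus\{0\}$. We call
\begin{equation}\label{eq:phi}
\varphi(x)=\sum_b\varphi_b(x_b)
\end{equation}
the \emph{color} of $x$. Every ball of radius $1$ contains each color exactly once,
so the color classes are $1$-perfect codes.

The next lemma restates \cite[Lemmas 1 and 3]{K20}.

\begin{lemma}\label{l:block}
Let $M$ be an abelian group of order $16$, and let $M'$ be a subgroup of order $4$.
Each of the graphs $D(2,0)$, $D(1,2)$, $D(0,4)$ has an $(M\setminus M')$-labeling that maps onto $M$ and sends $0$ to $0$.
\end{lemma}
\begin{proof}
The Cayley graph of $M$ with the generating set $M\setminus M'$ is always $K_{4,4,4,4}$,
so one pair $(M,M')$ suffices for each graph.
For $D(2,0)$, take $x_1+\psi x_2\in\EE_4$ and $M'=2\EE_4$. For $D(0,4)$, take
\[
(x_1+x_2+x_3+x_4,\ x_2+\omega x_3+\omega^2x_4)\in\EE_2^2,\qquad M'=\{0\}\times\EE_2.
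\]
For $D(1,2)$, represent $\Sh$ on $\ZZ_4^2$ with the generators $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$,
represent $K$ on $\ZZ_4$, and take
\[
(x_3-x_1+2x_2,\ x_4+2x_1+x_2)\in\ZZ_4^2,\qquad M'=\langle(1,1)\rangle.\qedhere
\]
\end{proof}

Every $D(m',n')$ with $2m'+n'$ divisible by $4$ is a product of the three graphs in Lemma~\ref{l:block}.

Now let $G$ be an $\EE_4$-module with a distinguished submodule $A\simeq\EE_2$.
The \emph{standard sets} are the sets $\UU g$, where $g$ has order $4$,
and the sets $\UU g+A$, where $g\notin A$ has order $2$.
They partition $G\setminus A$, and each has the form $M\setminus M'$ as in Lemma~\ref{l:block}.
The set $A\setminus\{0\}$ is the label set of a single factor $K$.

For distinct colors $\alpha$ and $\beta$, join two vertices with these colors
if the distance between them is at most $2$.
The connected components of the resulting graph are the \emph{$(\alpha,\beta)$-components}.
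To \emph{switch} such a component is to exchange the colors $\alpha$ and $\beta$ on it.

\begin{lemma}\label{l:switch}
After switching any family of pairwise disjoint components,
possibly for different pairs of colors, all color classes are still $1$-perfect codes.
\end{lemma}
\begin{proof}
In a ball of radius $1$, the vertices of colors $\alpha$ and $\beta$ lie in the same $(\alpha,\beta)$-component.
So the colors in the ball are permuted by a product of disjoint transpositions.
\end{proof}

\begin{lemma}\label{l:inv}
Let $W\subseteq T$ be subgroups of $G$, and let $\Omega\subseteq G$ satisfy $\Omega+W=\Omega=-\Omega$.
Let $\mathcal B$ be a set of blocks such that $S_b\subseteq\Omega$ for $b\in\mathcal B$
and $S_b\cap\Omega\subseteq T$ for $b\notin\mathcal B$. Then
\[
F(x)=\sum_{b\in\mathcal B}\varphi_b(x_b) \bmod T
\]
is constant on every $(\alpha,\beta)$-component with $\alpha-\beta\in W$.
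\end{lemma}
\begin{proof}
Modulo $T$, a step with label $g$ changes $F$ by $g$ if $g\in\Omega$, and by $0$ otherwise.
This also holds for the empty step, with label $0$.
Two joined vertices of a component are connected by two steps whose labels satisfy
$g+g'=\pm(\alpha-\beta)\in W$. Either both labels lie in $\Omega$, or neither does.
In both cases, the total change of $F$ lies in $T$.
\end{proof}

\section{A twisted labeling}\label{s:twist}

In this section, $X=D(m_0,n_0)$ and $s=2m_0+n_0\ge1$.
The vectors in the following lemma are lifts of the check columns
of the quaternary codes of Dumer and Zinoviev \cite{DZ}.

\begin{lemma}\label{l:four}
For odd $\delta$, the module $\EE_4^\delta$ contains $(2^\delta+1)/3$ vectors,
any four or fewer of which are linearly independent modulo $2$, and hence over $\EE_4$.
\end{lemma}
\begin{proof}
Identify $\EE_2^\delta$ with $\mathrm{GF}(4^\delta)$. Its multiplicative subgroup of order $2^\delta+1$
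contains $\{1,\omega,\omega^2\}$; take one element from each coset of the latter.
A linear dependence of at most four of them gives $a+b=c$ or $a+b=c+d$,
where the terms belong to distinct cosets.
Raising to the power $2^\delta$ inverts every term.
In the first case, this gives $(a+b)^2=ab$, so $a/b\in\{\omega,\omega^2\}$.
In the second, it gives $ab=cd$, so $\{a,b\}=\{c,d\}$.
Both are impossible. Now lift the vectors arbitrarily to $\EE_4^\delta$.
\end{proof}

Let $\delta$ be the least odd number with $2^\delta\ge3s$; then $2^\delta<12s$.
From Lemma~\ref{l:four}, choose $s$ distinct vectors:
a vector $h_i$ for each coordinate $i$ of $X$, and a further vector $w_i$ for each Shrikhande coordinate.
For an integer $\gamma\ge0$, put
\[
G_0=\begin{cases}\EE_4^\delta\oplus\EE_4e\oplus\EE_2^\gamma&\mbox{if }m_0>0,\\
2\EE_4^\delta\oplus\EE_2^\gamma&\mbox{if }m_0=0,\end{cases}
\qquad G=G_0\oplus\EE_4c\oplus A,
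\]
where $e$ and $c$ have order $4$ and $A\simeq\EE_2$.

For a Shrikhande coordinate $i$, define
\[
\kappa_i=2w_i+e,\qquad L_i(x)=xh_i+\overline x\kappa_i,\qquad y_{i,t}=h_i+\omega^t\kappa_i,
\]
where $x\in\EE_4$ and $t\in\ZZ_3$, and let $Y_i=\{y_{i,0},y_{i,1},y_{i,2}\}$.
For a $K$-coordinate $i$, define $y_i=2h_i$, $L_i(x)=xy_i$ for $x\in\EE_2$, and $Y_i=\{y_i\}$.
The map $L(x)=\sum_iL_i(x_i)$ from $X$ to $G_0$ is additive.
By Lemma~\ref{l:four},
\begin{equation}\label{eq:three}
\mbox{if $L(z)=0$ and $z\ne0$, then $z$ has at least three nonzero coordinates.}
\end{equation}

\begin{lemma}\label{l:label}
Let $(m,n)$ be admissible, with $6m+3n+1=|G|$, $m\ge6m_0$, and $n\ge4n_0+1$.
Then $D(m,n)$ has a coloring \eqref{eq:phi} with the following properties.
\begin{itemize}
\item[\rm(i)] Each coordinate $i$ of $X$ lies in its own block, also denoted by $i$.
The labeling of this block restricts to $L_i$, and $\UU Y_i\subseteq S_i\subseteq\UU Y_i+A$.
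\item[\rm(ii)] The label set of every other block is a standard set or $A\setminus\{0\}$.
\end{itemize}
In particular, $\varphi=L$ on $X$.
\end{lemma}
\begin{proof}
For a Shrikhande coordinate $i$, take the block $D(6,0)$ with the map
\[
(x_0,x_1,x_2,x'_0,x'_1,x'_2)\mapsto
\sum_{t=0}^2\big(x_th_i+\omega^t\overline{x_t}\,\kappa_i\big)+\sum_{t=0}^2x'_t\psi y_{i,t},
\]
where $x_0$ is the coordinate of $X$.
A step $\pm\omega^r$ in the coordinate $x_t$ has the label
\[
\pm(\omega^rh_i+\omega^{t+2r}\kappa_i)=\pm\omega^ry_{i,t+r}.
\]
So the first three coordinates give each element of $\SSS Y_i$ once,
and the last three give each element of $\psi\SSS Y_i$ once.
Thus $S_i=\UU Y_i$ is the union of three standard sets.

For a $K$-coordinate $i$, take the block $D(0,4)$ with the map
\[
(x_\xi)_{\xi\in\EE_2}\mapsto\sum_\xi x_\xi(y_i+\xi a),
\]
where $a$ generates $A$ and $x_0$ is the coordinate of $X$.
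Its label set is the standard set $\UU y_i+A$.
By Lemma~\ref{l:four}, all the standard sets used so far are distinct.

Assign $A\setminus\{0\}$ to one more factor $K$.
What remains of the graph is $D(m-6m_0,\,n-4n_0-1)$, whose diameter is divisible by $4$.
Split it into blocks as in Lemma~\ref{l:block} and give them the remaining standard sets.
The numbers agree because $6m+3n+1=|G|$.
\end{proof}

For $\tau\in G_0$ and a coordinate $i$ of $X$, we say that a vector $y\in Y_j$, $j\ne i$,
is \emph{linked} to $i$ if $y\in\UU Y_i+\EE_4\tau$.
Let $T_i(\tau)$ be the submodule of $G_0$ generated by $\tau$ and the vectors linked to $i$.

\begin{lemma}\label{l:key}
Let $\tau\in G_0$ and $z\in X$. Assume that one of the following holds:
\begin{itemize}
\item[\rm(a)] $z$ has at least three nonzero coordinates;
\item[\rm(b)] $z$ has weight at least $3$, and $\tau=\pm L(z)$.
\end{itemize}
Then $L_i(z_i)\notin T_i(\tau)$ for some coordinate $i$.
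\end{lemma}
\begin{proof}
Call $v\in G_0$ \emph{short} with \emph{support} $I$, where $1\le|I|\le2$,
if its component in $\EE_4^\delta$ has the form
\[
\sum_{i\in I}(a_ih_i+2b_iw_i),
\]
where all $a_i$ are nonzero and the term with $w_i$ is absent whenever $a_i\notin\UU$.
For example, $L(x)$ is short if $x$ has one or two nonzero coordinates.
So is $uy-y'$, where $u\in\UU$, $y\in Y_i$, $y'\in Y_j$, and $i\ne j$.
We first prove the following.

\smallskip
(*) \emph{The supports of all short vectors in $\EE_4\tau$ together contain at most two coordinates.}
\smallskip

The submodules of $\EE_4\tau$ form a chain.
So, if $\EE_4\tau$ has short vectors, then one of them, $v$, is such that every other one is $v'=\nu v$ for some $\nu\in\EE_4$.
Let $I$ and $I'$ be their supports.
The equation $v'-\nu v=0$ gives a linear relation among the vectors $h_i$ and $w_i$, $i\in I\cup I'$.
Modulo $2$, it involves at most four vectors $h_i$ and no $w_i$.
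Hence no $h_i$ has an invertible coefficient in it.
It follows that $w_i$ is absent from the relation if $i$ belongs to only one of $I$ and $I'$.
The relation therefore involves at most $|I|+|I'|\le4$ vectors, and it is trivial by Lemma~\ref{l:four}.
This gives $I'\subseteq I$ and proves (*).

In case (a), choose $i$ with $z_i\ne0$ outside the supports in (*).
Then nothing is linked to $i$, and $L_i(z_i)\notin\EE_4\tau=T_i(\tau)$.

It remains to consider case (b) when $z$ has exactly two nonzero coordinates, $i$ and $j$.
Since the weight is at least $3$, we may assume that $i$ is a Shrikhande coordinate and $z_i\in2\SSS\cup\psi\SSS$.
The vector $\tau$ is short with support $\{i,j\}$; by (*), only vectors from $Y_j$ can be linked to $i$.
By Lemma~\ref{l:four}, we may compare the coefficients of $h_i$, $w_i$, $h_j$, $w_j$ in the equations below.

Suppose that nothing is linked to $i$ and that $L_i(z_i)=\nu L(z)$.
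The coefficient of $h_j$ shows that $\nu\notin\UU$, so $1-\nu\in\UU$.
The coefficient of $h_i$ gives $(1-\nu)z_i=0$, a contradiction.

Now suppose that $y\in Y_j$ is linked to $i$, say $uy_{i,t}-y=\nu L(z)$ with $u\in\UU$.
The coefficient of $h_i$ gives $u=\nu z_i$. Hence $\nu\in\UU$ and $z_i\in\psi\SSS$.
The coefficient of $w_i$ gives $\omega^t\equiv\overline{z_i}/z_i\pmod2$,
so $t$ is the same for all linked vectors. Consequently,
\[
T_i(\tau)\subseteq\EE_4\tau+\EE_4y_{i,t}=\EE_4y+\EE_4y_{i,t}.
\]
Assume that $L_i(z_i)=\rho y_{i,t}+\rho'y$.
The coefficient of $h_j$ gives $\rho'y=0$, and that of $h_i$ gives $\rho=z_i$.
The coefficient of $e$ then gives $\overline{z_i}=\omega^tz_i$, contrary to \eqref{eq:conj}.
\end{proof}

\begin{remark}
The term $\overline x\kappa_i$ is needed for the last step.
With the linear maps $L_i(x)=xh_i$, the word $(\psi,-\psi)$ of weight $4$ and the word $(1,-1)$ of weight $2$
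would have syndromes generating the same submodule.
The lemma would then fail, even for linearly independent $h_i$.
\end{remark}

\section{Embedding of codes and partitions}\label{s:embed}

\begin{theorem}\label{th:embed}
Let $P_1,\ldots,P_k$ be pairwise disjoint $1$-codes in $X=D(m_0,n_0)$, where $s=2m_0+n_0\ge1$.
Let $(m,n)$ be admissible, $N=2m+n$, and
\[
m\ge6m_0,\qquad n\ge4n_0+1,\qquad N\ge22k,\qquad
N\ge\begin{cases}10^7s^4&\mbox{if }m_0>0,\\ 3072\,s^2&\mbox{if }m_0=0.\end{cases}
\]
Then $D(m,n)$ has a partition into $1$-perfect codes $C_1,\ldots,C_{3N+1}$
such that $C_l\cap X=P_l$ for $l=1,\ldots,k$.
\end{theorem}
\begin{proof}
For $\gamma=0$, the order of $G$ is a power of $4$.
It is less than $64\cdot16\,(12s)^4$ if $m_0>0$, and less than $64\,(12s)^2$ if $m_0=0$.
So we can choose $\gamma$ with $|G|=3N+1$, and then $|G_0|=|G|/64\ge k$.
Take the coloring $\varphi$ from Lemma~\ref{l:label}. We need the following claim.

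\smallskip
(**) \emph{Let $\sigma,\sigma'\in c+G_0$ and $p,p'\in X$.
If $\tau=\sigma-\sigma'$ and $z=p-p'$ satisfy {\rm(a)} or {\rm(b)} in Lemma~\ref{l:key},
then there is a function $F$ with $F(p)\ne F(p')$ that is constant on every
$(\alpha,\beta)$-component with $\alpha-\beta\in\{\sigma,\sigma'\}$.}
\smallskip

Take $i$ from Lemma~\ref{l:key} and put
\[
W=\EE_4\sigma+\EE_4\sigma'+A,\qquad\Omega=\UU Y_i+W,\qquad T=W+T_i(\tau).
\]
Since $c$ has order $4$, we have $W\cap G_0=\EE_4\tau$, and hence $T\cap G_0=T_i(\tau)$.
The set $\Omega$ is invariant under multiplication by $\UU$ and under translation by $W\supseteq A$.
Therefore, each standard set, as well as $A\setminus\{0\}$, lies in $\Omega$ or is disjoint from it.

Let $\mathcal B$ consist of the block $i$ and those blocks from Lemma~\ref{l:label}(ii) whose label sets lie in $\Omega$.
Consider another coordinate $j$ of $X$ and a label $g\in S_j\cap\Omega$.
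Then $g\in\UU y+A$ for some $y\in Y_j$, so $y\in\Omega$.
As $y$ and $Y_i$ lie in $G_0$, the vector $y$ is linked to $i$, and thus $g\in T$.
So Lemma~\ref{l:inv} applies. The function it provides satisfies
$F(p)-F(p')=L_i(z_i)\not\equiv0\pmod T$, which proves (**).

Choose distinct colors $\alpha_1,\ldots,\alpha_k\in c+G_0$.
All vertices of $X$ have colors in $G_0$.
For $p\in P_l$, let $R_p$ be the $(\alpha_l,L(p))$-component containing $p$,
and put $\sigma_p=\alpha_l-L(p)\in c+G_0$.

We show that these components are pairwise disjoint.
Suppose that $R_p$ meets $R_{p'}$, where $p\in P_l$, $p'\in P_{l'}$, and $p\ne p'$.
The two pairs of colors then intersect, so $l=l'$ or $L(p)=L(p')$.
If $l=l'$, then $z=p-p'$ has weight at least $3$ and $\sigma_p-\sigma_{p'}=-L(z)$; this is case (b).
If $L(p)=L(p')$, we are in case (a), by \eqref{eq:three}.
In both cases, (**) gives a function that is constant on $R_p\cup R_{p'}$
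and separates $p$ from $p'$, a contradiction.

Next, $R_p\cap X=\{p\}$. Indeed, any other vertex $p'\in R_p\cap X$ would have $L(p')=L(p)$,
and this contradicts \eqref{eq:three} and (**) with $\sigma=\sigma'=\sigma_p$.

Now switch all the components $R_p$.
By Lemma~\ref{l:switch}, the new color classes are $1$-perfect codes.
The vertices of $P_l$ receive the color $\alpha_l$, and the vertices of $X$
outside $P_1\cup\ldots\cup P_k$ keep their colors in $G_0$.
So we can take the class of $\alpha_l$ as $C_l$.
\end{proof}

\begin{corollary}\label{c:embed}
Every $1$-code in a Doob graph of diameter $s$ is the restriction of a $1$-perfect code
in a Doob graph of diameter $O(s^4)$.
Every $1$-code in $H(s,4)$ is the restriction of a $1$-perfect code in $H(N,4)$ with $N=O(s^2)$.
\end{corollary}
\begin{proof}
Take $k=1$, the least $N=(4^\mu-1)/3$ allowed by Theorem~\ref{th:embed}, $m=6m_0$, and $n=N-2m$.
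\end{proof}

\begin{corollary}\label{c:part}
Let $D(m_0,n_0)$ be partitioned into $k$ nonempty $1$-codes, where $k\ge s^4$, or $m_0=0$ and $k\ge s^2$.
The least diameter of a graph $D(m,n)$ in which this partition extends to a partition into $1$-perfect codes
is $\Theta(k)$, with absolute constants.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{th:embed}.
A partition into $1$-perfect codes has $3N+1$ classes, so $3N+1\ge k$.
\end{proof}

\section{The number of perfect codes}\label{s:count}

Let $Q(m,n)$ be the number of $1$-perfect codes in $D(m,n)$.
Our lower bound carries the known bound for $H(N,4)$, see \cite{HK}, over to the blocks of \cite{K20}.
For the upper bound, we describe a code by its deviations from the greedy, or lexicographic, construction \cite{CS}.
Encoding a set by a short record of a greedy process is in the spirit of \cite{KW},
and averaging over a random order is in the spirit of \cite{Rad}.
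We first need a suitable random order on $\Sh$.

\begin{lemma}\label{l:order}
There is a random linear order on the vertices of $\Sh$ with the following property.
Let $x$ be a vertex. Let $B$ consist of some neighbors of $x$ and at most one vertex $y$ at distance $2$ from $x$,
and assume that $B$ contains no common neighbor of $x$ and $y$.
Then $x$ precedes all of $B$ with probability at most $2^{-2|B|/3}$.
\end{lemma}
\begin{proof}
Choose a vertex $o$ uniformly and put it first.
Its neighbors form a hexagon; list them next, going around the hexagon
from a uniformly chosen vertex in a uniformly chosen direction.
Put the other nine vertices last, in a uniformly random order.

Number the neighbors of $x$ by $j\in\ZZ_6$ along their hexagon.
We name each vertex at distance $2$ from $x$ by its two common neighbors with $x$.
These nine vertices are $[j,j+1]$ and $[j,j+3]$, so they correspond to the edges of $K_{3,3}$.
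The hexagon around the neighbor $j$ is
\begin{equation}\label{eq:hex}
x,\quad j+1,\quad[j,j+1],\quad[j,j+3],\quad[j-1,j],\quad j-1.
\end{equation}
Put $d=|B|$ and $Z=\ZZ_6\setminus B$; we may assume that $d\ge1$.
Conditioning on $o$, we see that $16$ times the required probability equals
\begin{equation}\label{eq:prob}
1+\Sigma_1+\frac{\Sigma_2}{d+1},\qquad\Sigma_1=\sum_{j\in Z}\rho_j.
\end{equation}
Here $\rho_j=(a+b)/12$, where $a$ and $b$ are the numbers of steps from $x$
to the first element of $B$ in the two directions along \eqref{eq:hex}
(we put $a=b=6$ if there is no such element).
The number $\Sigma_2$ counts the vertices at distance $2$ from $x$
that neither belong to $B$ nor have a neighbor in $B$.
Both indices of such a vertex lie in $Z$, so $\Sigma_2\le\lfloor|Z|^2/4\rfloor$;
if $y$ is present, this bound decreases by $1$. We consider three cases.

(i) There is no $y$, and $|Z|=6-d$.
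Then $\rho_j$ is $1$, $1/2$, or $1/6$ if $B$ contains $0$, $1$, or $2$ of the vertices $j\pm1$, respectively.
A maximal arc of $Z$ with $\ell$ vertices contributes $\ell-1$ to $\Sigma_1$ if $\ell\ge2$, and $1/6$ if $\ell=1$.
So, for $2\le|Z|\le5$, we have $\Sigma_1=|Z|-1$ if $Z$ is one arc, and $\Sigma_1\le|Z|-5/3$ otherwise.

In the other two cases, $|Z|=7-d$. If $d=1$, then $\Sigma_1=5$ and $\Sigma_2\le8$; so let $d\ge2$.

(ii) Up to symmetry, $y=[0,1]$. Compared with (i), the presence of $y$ halves $\rho_0$ and $\rho_1$.
This lowers $\Sigma_1$ by at least $1/2$, and by at least $3/4$ if $Z$ is one arc with at least three vertices.
Hence $\Sigma_1\le|Z|-7/4$ for $3\le|Z|\le5$, and $\Sigma_1=1/2$ for $|Z|=2$.

(iii) Up to symmetry, $y=[0,3]$. For $j=0,3$, the value $\rho_j$ is now $1/2$, $1/3$, or $1/6$
if $B$ contains $0$, $1$, or $2$ of the vertices $j\pm1$.
By \eqref{eq:hex}, $y$ is adjacent to $[0,1]$, $[5,0]$, $[2,3]$, and $[3,4]$,
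so these vertices do not count in $\Sigma_2$. Up to symmetry, the possibilities are as follows.
\[
\begin{array}{c|cccccc}
B\setminus\{y\}&\{1\}&\{1,2\}&\{1,4\}&\{1,5\}&\{1,2,4\}&\{1,2,4,5\}\\ \hline
\Sigma_1&10/3&8/3&5/3&5/3&1&1/3\\
\Sigma_2&2&1&1&0&0&0
\end{array}
\]

We obtain the following upper bounds on \eqref{eq:prob}. None of them exceeds $16\cdot2^{-2d/3}$.
\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\ \hline
\mbox{(i)}&8&16/3&7/2&11/5&7/6&1\\
\mbox{(ii)}&10&71/12&4&49/20&3/2&\\
\mbox{(iii)}&10&5&47/12&2&4/3&\\ \hline
16\cdot2^{-2d/3}&10.07\ldots&6.34\ldots&4&2.51\ldots&1.58\ldots&1
\end{array}
\]
\end{proof}

\begin{theorem}\label{th:count}
For every admissible $(m,n)$, with $N=2m+n$,
\[
\frac{2^{(3N+5)/4}}{3N+1}\ \le\ \log_2Q(m,n)\ \le\ N\,2^{N+2}.
\]
\end{theorem}
\begin{proof}
\emph{Lower bound.} Let $G=\EE_2^\mu$, where $4^\mu=3N+1$, and fix a submodule $A\simeq\EE_2$ and a nonzero $a\in A$.
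There are $t=(N-1)/4$ standard sets, each of the form $S_b=M_b\setminus A$.
Assign them to $t$ blocks by Lemma~\ref{l:block}, and assign $A\setminus\{0\}$ to the remaining factor $K$.

By Lemma~\ref{l:inv} with $W=T=\{0,a\}$, $\Omega=S_b$, and $\mathcal B=\{b\}$,
each of the $t$ functions $\varphi_b(x_b)\bmod W$ is constant on the $(0,a)$-components.
Summation is a homomorphism from $\prod_bM_b/W$ onto $G/A$, and its kernel has $8^t/4^{\mu-1}$ elements.
Every element of the kernel is the tuple of values of these functions at some vertex of color $0$,
because each $\varphi_b$ maps onto $M_b$ and the last coordinate can cancel any element of $A$.
So there are at least
\[
\frac{8^t}{4^{\mu-1}}=\frac{2^{(3N+5)/4}}{3N+1}
\]
different $(0,a)$-components. Switching different subsets of them turns the class of $0$ into different $1$-perfect codes.

\emph{Upper bound.} Fix a linear order on the vertices of $D(m,n)$.
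For a $1$-perfect code $C$, let $E(C)$ be the set of vertices $x\notin C$
that precede all codewords at distance at most $2$ from $x$.
A vertex belongs to $C$ if and only if it is not in $E(C)$
and no earlier codeword is at distance at most $2$ from it.
Going through the vertices in order, we therefore recover $C$ from $E(C)$.

Now order the factors independently at random: each $\Sh$ as in Lemma~\ref{l:order}, and each $K$ uniformly.
Order $D(m,n)$ lexicographically.
In $K$, a vertex precedes $d\le3$ given vertices with probability $1/(d+1)\le2^{-2d/3}$.

Fix $C$ and $x\notin C$. The codeword adjacent to $x$ is within distance $1$ of exactly three neighbors of $x$.
Each of the other $3N-3$ neighbors is adjacent to exactly one codeword at distance $2$ from $x$,
and each such codeword is adjacent to two of them. So there are $(3N-3)/2$ such codewords.

For each of these codewords $y$, find the first factor $i$ with $y_i\ne x_i$ and put $y_i$ into a set $B_i$.
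Different codewords have no common neighbor, and at most one codeword differs from $x$ in the factor $i$ only.
Hence $\sum_i|B_i|=(3N-3)/2$, and for each Shrikhande factor the set $B_i$ satisfies the hypothesis of Lemma~\ref{l:order}.
If $x\in E(C)$, then $x_i$ precedes all of $B_i$ for every $i$. By independence,
\[
\Pr\big(x\in E(C)\big)\le\prod_i2^{-2|B_i|/3}=2^{1-N}.
\]
So the expectation of $|E(C)|$ is at most $2^{N+1}$.

Put $J=2^{N+2}$. By Markov's inequality, $|E(C)|\le J$ with probability at least $1/2$.
Therefore, there is one order for which this inequality holds for at least half of all the codes. It follows that
\[
Q(m,n)\le2\sum_{j\le J}\binom{4^N}{j}\le2\left(\frac{3\cdot4^N}{J}\right)^{J}
=2\,\big(3\cdot2^{N-2}\big)^J\le2^{NJ}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:equiv}
Uniformly over admissible $(m,n)$, the number of nonequivalent $1$-perfect codes in $D(m,n)$
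lies between $2^{2^{3N/4-O(\log N)}}$ and $2^{2^{N+O(\log N)}}$.
\end{corollary}
\begin{proof}
The automorphism group of $D(m,n)$ has order $192^m\,m!\,24^n\,n!=2^{O(N\log N)}$.
\end{proof}

\section{Open problems}\label{s:open}

In Corollary~\ref{c:embed}, the diameter $N$ must in general exceed $2s$.
Indeed, if a $1$-perfect code avoids $X$, then the $3s+1$ vertices of a radius-$1$ ball in $X$
are adjacent to codewords in pairwise different directions, and only $3(N-s)$ directions leave $X$.
We have no superlinear lower bound.

\begin{problem}
Is every $1$-code in a Doob graph of diameter $s$ the restriction of a $1$-perfect code
in a Doob graph of diameter $O(s)$?
Can the conditions $m\ge6m_0$ and $n\ge4n_0+1$ in Theorem~\ref{th:embed} be weakened to $m\ge m_0$ and $n\ge n_0$?
\end{problem}

\begin{problem}
By Theorem~\ref{th:count}, all limit points of $N^{-1}\log_2\log_2Q(m,n)$ as $N\to\infty$ lie in $[3/4,1]$.
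Is the limit equal to $3/4$? If not, does it depend on the proportion of Shrikhande factors?
\end{problem}

\end{document}
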